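\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,amsfonts}

\allowdisplaybreaks
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}
\numberwithin{equation}{section}

\title[A Short Proof of the Weighted Dispersive Estimate]
{A short proof of the weighted dispersive estimate for Schr\"odinger operators in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that $V$ is real, that $|V(x)|\les\la x\ra^{-3-}$ on $\R^2$, and that zero energy is
regular for $H=-\Delta+V$. We give a short proof of the estimate
$$
\|w^{-1}e^{itH}P_{ac}f\|_{L^\infty(\R^2)}\les\frac{1}{|t|\log^2|t|}\|wf\|_{L^1(\R^2)},
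\qquad |t|>2,
$$
with $w(x)=\log^2(2+|x|)$, due to Erdo\u{g}an and Green. The proof does not expand the perturbed
resolvent. It does not use Schlag's unweighted $|t|^{-1}$ bound either, and recovers that bound
for $|t|>2$.
\end{abstract}

\maketitle

\section{Introduction}

On $\R^2$ the free Schr\"odinger group has the kernel
\begin{equation}\label{free}
e^{it\Delta}(x,y)=\frac{1}{4\pi it}\,e^{i|x-y|^2/4t},
\end{equation}
so it maps $L^1$ to $L^\infty$ with norm $(4\pi|t|)^{-1}$. Bounds of this kind for
$e^{itH}P_{ac}$, where $H=-\Delta+V$ and $P_{ac}$ projects onto the absolutely continuous
subspace, have been studied in every dimension; see \cite{JSS,GS} and the survey \cite{Scs}.
In the plane, Schlag \cite{Sc} obtained the rate $|t|^{-1}$ when $|V(x)|\les\la x\ra^{-3-}$ and
zero is a regular point of the spectrum (Definition~\ref{def:reg} below). Here
$\la x\ra=(1+|x|^2)^{1/2}$.

The free operator has a resonance at zero energy, and removing it improves the local decay.
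Murata \cite{Mur} found the integrable rate $|t|^{-1}(\log|t|)^{-2}$ in the regular case, between
polynomially weighted $L^2$ spaces. Erdo\u{g}an and Green \cite{EG} then proved the following.

\begin{theorem}\label{thm:main}
Let $V$ be real with $|V(x)|\les\la x\ra^{-2\beta}$, $\beta>\frac32$, and assume that zero is a
regular point of the spectrum of $H=-\Delta+V$. Then, with $w(x)=\log^2(2+|x|)$,
$$
\|w^{-1}e^{itH}P_{ac}f\|_{L^\infty(\R^2)}\les\frac{1}{|t|\log^2|t|}\|wf\|_{L^1(\R^2)},
\qquad |t|>2.
$$
\end{theorem}

The proof in \cite{EG} expands the resolvent at low energy, uses a Born series at high energy, and
estimates the resulting terms one at a time. This gives a bound with polynomial weights, which is
then interpolated with Schlag's theorem. Resolvent expansions also underlie the later versions for
matrix operators \cite{EGm}, for an s-wave resonance \cite{Top}, and for Dirac operators
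\cite{EGT}. The wave operators offer no direct shortcut. In the regular case they are bounded on
$L^p$ for $1<p<\infty$ \cite{Yaj}, but Cheng, Miao and Yao \cite{CMY} have shown that they are
unbounded on $L^1$ and $L^\infty$. Both of these results assume faster decay of $V$.

Our purpose is to give a simpler proof of Theorem~\ref{thm:main}. Throughout the paper
$$
\rho=2+|x|+|y|.
$$

\begin{theorem}\label{thm:kernel}
Let $V$ be as in Theorem~\ref{thm:main}. For $t>2$ the operator $e^{-itH}P_{ac}$ has a kernel
$K_t$ satisfying
$$
|K_t(x,y)|\les\frac1t\min\Big(1,\frac{\log^2\rho}{\log^2t}\Big).
$$
\end{theorem}

Theorem~\ref{thm:main} follows, because $\log^2\rho\les w(x)w(y)$ and the kernel of
$e^{itH}P_{ac}$ is $\overline{K_t}$.

The argument has two main points. First, we write $t^2K_t$ as an absolutely convergent integral of
$\partial_z^2R(z)$, where $R(z)=(H-z)^{-1}$, over a contour at distance about $1/t$ from
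$[0,\infty)$. Second, the derivatives of $R(z)(x,y)$ are expressed exactly by testing derivatives
of the \emph{free} kernel against the measures
$$
\mu_x=\delta_x-V(u)R(z)(u,x)\,du
$$
and $\mu_y$. To leading order, $z\partial_z$ turns the free kernel into a constant, and a constant
sees only the total masses of $\mu_x$ and $\mu_y$. Each mass is $O(1/|\log|z||)$ as $z\to0$, and
this accounts for the two logarithms.

One pointwise inequality, Proposition~\ref{prop:deriv}, then covers all energies and settles the
case $\rho\le\sqrt t$. We need no Feshbach formula, absolutely bounded operators, H\"older
estimates, cancellation between the incoming and outgoing resolvents, or Born series. A reader who
quotes Schlag's theorem, as is done in \cite{EG}, can stop at the end of Section~\ref{sec:near}.
In Section~\ref{sec:far} we remove this dependence by treating $\rho>\sqrt t$ directly. Apart from
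basic operator theory, we use only the asymptotics of the Hankel function and the limiting
absorption principle on compact subsets of $(0,\infty)$.

Several ingredients are borrowed. The operator $M$ and the definition of regularity come from
Jensen and Nenciu \cite{JN}. Formula \eqref{DR} is the kernel form of the classical identity
$R'=(1-RV)R_0'(1-VR)$; compare \cite{JK}. Integrating at distance $1/t$ from the spectrum is a
standard device. The subtraction in \eqref{ax2} is modelled on the low energy argument of
\cite{Sc}. In Section~\ref{sec:far}, the extraction of the phase $e^{i\lambda(|x|+|y|)}$ follows
\cite{Yaj,Sc}, and the integration by parts is a variant of \cite[Lemma 2]{Sc}. Comparing $\rho$
with a power of $t$ is implicit in the interpolation in \cite{EG}.

\section{The Free Resolvent}

Fix $0<\eps<\frac12$ with $|V(x)|\les\la x\ra^{-3-\eps}$, and let $v=|V|^{1/2}$. Implicit constants
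depend only on $V$ and $\eps$. We write $\|\cdot\|$ for the norm of $L^2(\R^2)$ and for the operator
norm, and $(f,g)=\int fg$ for the \emph{bilinear} pairing. For $z\notin[0,\infty)$ we set
$$
z=\lambda^2,\quad \Im\lambda>0,\qquad k=|\lambda|,\qquad D=\lambda\partial_\lambda=2z\partial_z,
$$
and we usually suppress the dependence on $\lambda$.

The kernel of $R_0=(-\Delta-z)^{-1}$ is $R_0(x,y)=h(\lambda|x-y|)$, where $h=\frac i4H_0^{(1)}$.
Uniformly in $\Im\zeta>0$ one has (see \cite[\S\S9.1--9.2]{AS}), for $|\zeta|\le1$,
$$
h(\zeta)=c_0-\tfrac1{2\pi}\log\zeta+O(|\zeta|),\qquad \zeta h'(\zeta)=-\tfrac1{2\pi}+O(|\zeta|),
$$
and, for $|\zeta|\ge1$,
$$
h(\zeta)=e^{i\zeta}\zeta^{-1/2}\big(c_1+O(|\zeta|^{-1})\big),\qquad
h'(\zeta)=e^{i\zeta}\zeta^{-1/2}\big(ic_1+O(|\zeta|^{-1})\big),
$$
with constants $c_0,c_1$. Bessel's equation reads $(\zeta\partial_\zeta)^2h=-\zeta^2h$. Hence the
following hold in the \emph{whole} upper half-plane:
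\begin{align}
&|h(\zeta)|\les|\zeta|^{-1/2},\qquad h(\zeta)=\tfrac1{2\pi}\log^+\tfrac1{|\zeta|}+O(1),\label{h1}\\
&h(\zeta)=c_0-\tfrac1{2\pi}\log\zeta+O(|\zeta|^{1/2}),\label{h2}\\
&\zeta h'(\zeta)=-\tfrac1{2\pi}+O(|\zeta|^{1/2}),\qquad
|(\zeta\partial_\zeta)^2h(\zeta)|\les|\zeta|^{3/2},\label{h3}\\
&|\zeta(h'-ih)(\zeta)|\les\min(1,|\zeta|^{-1/2}).\label{h4}
\end{align}

If $0<b<2$, $a+b>2$ and $a\ne2$, then
$$
\int_{\R^2}\la u\ra^{-a}|x-u|^{-b}\,du\les\la x\ra^{-b}+\la x\ra^{2-a-b},
$$
as one sees by splitting at $|u|=|x|/2$ and $|u|=2|x|$. We use three cases:
\begin{gather}
\big\|v\,|x-\cdot|^{-1/2}\big\|\les\la x\ra^{-1/2},\qquad
\big\|\la\cdot\ra v\,|x-\cdot|^{-1/2}\big\|\les\la x\ra^{-\eps/2},\label{int1}\\
\int\la u\ra^{3/2}|V(u)|\,|x-u|^{-1/2}\,du\les1.\label{int2}
\end{gather}
Also $\la\cdot\ra^{1/2}v\in L^2$. Thus both kernels $v(u)|u-u'|^{\pm1/2}v(u')$ are
Hilbert--Schmidt.

\begin{lemma}\label{lem:ax}
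Let $a_x(u)=v(u)R_0(u,x)$ and $\kappa_x=\frac1{2\pi}\log^+\frac1{k\la x\ra}$. Then
\begin{align}
\|a_x\|&\les(k\la x\ra)^{-1/2},\label{ax1}\\
\|a_x-\kappa_xv\|&\les1.\label{ax2}
\end{align}
\end{lemma}

\begin{proof}
The first bound follows from \eqref{h1} and \eqref{int1}. By \eqref{h1} and the inequality
$|\log r|\les r^{1/2}+r^{-1/2}$,
$$
|R_0(u,x)-\kappa_x|\les1+\Big|\log\frac{|x-u|}{\la x\ra}\Big|
\les\la u\ra^{1/2}+\la x\ra^{1/2}|x-u|^{-1/2}.
$$
Multiplying by $v(u)$ and using \eqref{int1} gives the second.
\end{proof}

\section{Resolvent Bounds Near the Continuous Spectrum}

Write $V=Uv^2$ with $U=1$ on $\{V\ge0\}$ and $U=-1$ elsewhere, and let $M=U+vR_0v$. This operator
is holomorphic in $\lambda$ and symmetric for the pairing $(\cdot,\cdot)$. By the resolvent
identity, $M$ is invertible exactly when $z\notin\sigma(H)$, and then
\begin{equation}\label{resid}
R=R_0-R_0vM^{-1}vR_0,\qquad M^{-1}=U-UvRvU.
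\end{equation}

\begin{defin}\label{def:reg}
Let $V\not\equiv0$. Let $P$ be the orthogonal projection onto the span of $v$, let $Q=1-P$, and let
$T=U+vG_0v$, where $G_0(x,y)=-\frac1{2\pi}\log|x-y|$. Zero is called a regular point of the
spectrum of $H$ if $QTQ$ is invertible on $QL^2(\R^2)$.
\end{defin}

We quote the limiting absorption principle \cite[Theorem 4.2]{Ag}, combined with the absence of
positive eigenvalues \cite{Ka}, in the following form. \emph{If $V$ is real and
$|V(x)|\les\la x\ra^{-1-}$, then for every $s>\frac12$ and every compact $I\subset(0,\infty)$,}
\begin{equation}\label{lap}
\sup_{\Re z\in I,\ 0<|\Im z|\le1}\big\|\la x\ra^{-s}R(z)\la x\ra^{-s}\big\|<\infty.
\end{equation}
In particular the spectrum of $H$ in $(0,\infty)$ is purely absolutely continuous.

From now on zero is assumed to be regular. This assumption enters only through the next lemma.

\begin{lemma}\label{lem:M}
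There is $0<\eta<\frac14$ such that $M$ is invertible, with $\|M^{-1}\|\les1$, on
$$
\Omega=\{\lambda:\ \Im\lambda>0,\ \dist(\lambda^2,[0,\infty))\le\eta\}.
$$
Moreover, $\sigma(H)\cap[-\eta,0)=\emptyset$ and $P_{ac}=\mathbf 1_{[0,\infty)}(H)$.
\end{lemma}

\begin{proof}
By \eqref{h2}, in operator norm,
\begin{equation}\label{Mexp}
M=gP+T+O(k^{1/2}),\qquad g=\|v\|^2\big(c_0-\tfrac1{2\pi}\log\lambda\big).
\end{equation}
Apply this to $f\in L^2$ and project with $P$ and with $Q$. As $QTQ$ is invertible, we obtain for
$k\le\frac12$
$$
|g|\,\|Pf\|\les\|Mf\|+\|f\|,\qquad \|Qf\|\les\|Mf\|+\|Pf\|+k^{1/2}\|f\|.
$$
Since $|g|\to\infty$ as $k\to0$, there is $0<k_0\le\frac12$ such that $\|f\|\les\|Mf\|$ whenever
$k\le k_0$. Being a compact perturbation of $U$, the operator $M$ is then invertible.

By \eqref{h1}, $\|vR_0v\|\les k^{-1/2}$. So $\|M^{-1}\|\le2$ when $k$ exceeds some $k_1$. Take
$\eta=k_0^2/2$. If $\lambda\in\Omega$ and $k_0\le k\le k_1$, then $\Re z\in[\eta,k_1^2]$ and
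$0<|\Im z|\le\eta$, and the bound follows from \eqref{resid} and \eqref{lap}.

Consequently $[-\eta,0)$ lies in the resolvent set, and $vRv=U-UM^{-1}U$ is bounded there. As
$z\uparrow0$, $-zR(z)$ converges strongly to the projection $\Pi$ onto $\ker H$, so $v\Pi v=0$.
Every $\psi\in\ker H$ therefore has $v\psi=0$, hence $\Delta\psi=0$, hence $\psi=0$. This proves
the formula for $P_{ac}$.
\end{proof}

For $\lambda\in\Omega$ define
$$
f_x=M^{-1}a_x,\qquad \mu_x=\delta_x-v(u)f_x(u)\,du,\qquad m_x=\int d\mu_x=1-(v,f_x).
$$
Since $vM^{-1}vR_0=VR$, these are the measures described in the introduction.

\begin{lemma}\label{lem:mu}
For $\lambda\in\Omega$ and $x\in\R^2$,
\begin{gather}
\|f_x\|\les\min\big(1,(k\la x\ra)^{-1/2}\big),\qquad
|m_x|\les\min\Big(1,\frac{\log(2+|x|)}{\log(2+1/k)}\Big),\label{fm}\\
\int d|\mu_x|\les1,\qquad \int\la u\ra^{1/2}d|\mu_x|\les\la x\ra^{1/2},\qquad
\int\la u\ra^{3/2}d|\mu_x|\les\la x\ra^{3/2}+k^{-1/2}.\label{mom}
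\end{gather}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:M} and \eqref{ax1} give $\|f_x\|\les(k\la x\ra)^{-1/2}$. This implies \eqref{fm} for
$k\ge\frac12$. For $k<\frac12$ put $\kappa=\frac1{2\pi}\log\frac1k$. Then
$0\le\kappa_x\le\kappa\le\kappa_x+\log\la x\ra$, and \eqref{Mexp} gives
$$
Mf=\kappa\,(v,f)\,v+O(\|f\|)\quad\text{in }L^2.
$$
Taking $f=v$ and applying $M^{-1}$, we find $\|M^{-1}v\|\les1/\kappa$. By \eqref{ax2},
$\|f_x\|\les\kappa_x/\kappa+1\les1$, and so $|m_x|\les1$. Taking $f=f_x$ and using \eqref{ax2}
again, we find $\kappa\,(v,f_x)=\kappa_x+O(1)$. In other words
$$
\kappa\,m_x=\kappa-\kappa_x+O(1)=O(\log(2+|x|)),
$$
which completes the proof of \eqref{fm}.

The first two bounds in \eqref{mom} follow by Cauchy--Schwarz, since $\la\cdot\ra^{1/2}v\in L^2$.
For the third, write the equation $Mf_x=a_x$ as $U(u)f_x(u)=a_x(u)-v(u)(a_u,f_x)$. By \eqref{h1},
\eqref{ax1} and \eqref{fm},
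$$
|v(u)f_x(u)|\les k^{-1/2}|V(u)|\big(|x-u|^{-1/2}+\la u\ra^{-1/2}\big).
$$
Now use \eqref{int2} and the integrability of $\la u\ra V(u)$.
\end{proof}

By \eqref{resid}, the kernel of $R$ at $x\ne y$ is
\begin{equation}\label{W}
R(x,y)=R_0(x,y)-W(x,y),\qquad W(x,y)=(a_x,M^{-1}a_y).
\end{equation}
The following bound is the heart of the proof.

\begin{prop}\label{prop:deriv}
For $\lambda\in\Omega$ and $x\neq y$,
$$
|DR(x,y)|+|D^2R(x,y)|\les|m_xm_y|+(k\rho)^{1/2}+(k\rho)^{3/2}.
$$
\end{prop}

\begin{proof}
The kernels $DR_0$ and $D^2R_0$ are bounded, locally uniformly in $\Im\lambda>0$, and $f_x$ is
holomorphic with values in $L^2$. We may therefore differentiate under the integral signs. From
\eqref{W} we get $DW=(Da_x,f_y)+(f_x,Da_y)-(f_x,(DM)f_y)$, that is,
\begin{equation}\label{DR}
DR(x,y)=\iint DR_0(u,u')\,d\mu_x(u)\,d\mu_y(u').
\end{equation}
Differentiating $Mf_x=a_x$ gives $Df_x=M^{-1}p_x$, where
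$$
p_x(u)=Da_x(u)-\big((DM)f_x\big)(u)=v(u)\int DR_0(u,u')\,d\mu_x(u').
$$
Thus $D\mu_x=-vM^{-1}p_x\,du$, and differentiating \eqref{DR} yields
\begin{equation}\label{D2R}
D^2R(x,y)=\iint D^2R_0(u,u')\,d\mu_x(u)\,d\mu_y(u')-2\,(p_x,M^{-1}p_y).
\end{equation}

By \eqref{h3},
\begin{align*}
DR_0(u,u')&=-\tfrac1{2\pi}+O\big(k^{1/2}(\la u\ra^{1/2}+\la u'\ra^{1/2})\big),\\
|D^2R_0(u,u')|&\les k^{3/2}\big(\la u\ra^{3/2}+\la u'\ra^{3/2}\big).
\end{align*}
Put $\theta=k\rho$ and integrate these bounds using \eqref{mom}. We obtain
$$
|DR(x,y)|\les|m_xm_y|+\theta^{1/2},\qquad \|p_x\|\les|m_x|+\theta^{1/2},\qquad
\|p_y\|\les|m_y|+\theta^{1/2},
$$
and the double integral in \eqref{D2R} is $O(\theta^{3/2}+k)$. The claim follows, because
$\|M^{-1}\|\les1$, $|m_x|+|m_y|\les1$ and $k\le\theta\le\theta^{1/2}+\theta^{3/2}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:kernel} for $\rho\le\sqrt t$}\label{sec:near}

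Fix $t>2$. Let $\Gamma$ be the curve $\dist(z,[0,\infty))=\eta/t$, oriented counterclockwise. It
has positive distance from $\sigma(H)$, and $|e^{-itz}|\le e^\eta$ on and inside it. For
$E\in\sigma(H)$, Cauchy's formula gives
$$
\frac1{2\pi i}\int_\Gamma e^{-itz}\,\partial_z^2\frac1{E-z}\,dz
=t^2e^{-itE}\,\mathbf 1_{[0,\infty)}(E),
$$
and $\int_\Gamma|E-z|^{-3}|dz|$ is bounded uniformly in $E\in\sigma(H)$. By the spectral theorem
and Lemma~\ref{lem:M}, $e^{-itH}P_{ac}$ therefore has the kernel
\begin{equation}\label{K}
K_t(x,y)=\frac1{2\pi it^2}\int_\Gamma e^{-itz}\,\partial_z^2R(x,y)\,dz.
\end{equation}
Indeed, the identity holds weakly for the operators. The proof of Proposition~\ref{prop:near} below
shows that \eqref{K} converges absolutely, locally uniformly in $x,y$, so Fubini's theorem applies
to test functions in $C_c(\R^2)$.

In the $\lambda$-plane, $\Gamma$ becomes a curve $\gamma\subset\Omega$. It consists of the arc
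$|\lambda|=\sqrt{\eta/t}$, $\frac\pi4\le\arg\lambda\le\frac{3\pi}4$, and of the two hyperbolic arcs
$2|\Re\lambda|\,\Im\lambda=\eta/t$, $|\Re\lambda|\ge\Im\lambda$. So $\gamma$ is a graph of slope at
most one over $s=\Re\lambda\in\R$, and on it
\begin{equation}\label{gamma}
0<\Im\lambda\le\tfrac12t^{-1/2},\qquad k\approx|s|+t^{-1/2},\qquad |dz|\approx k\,ds.
\end{equation}

\begin{prop}\label{prop:near}
For all $t>2$ and $x\neq y$,
$$
|K_t(x,y)|\les\frac{\sqrt{w(x)w(y)}}{t\log^2t}
+\frac1t\Big(\frac\rho{\sqrt t}\Big)^{1/2}+\frac1t\Big(\frac\rho{\sqrt t}\Big)^{3/2}.
$$
\end{prop}

\begin{proof}
We have $4z^2\partial_z^2=D^2-2D$. Take absolute values inside \eqref{K}, and apply
Proposition~\ref{prop:deriv}, \eqref{fm} and \eqref{gamma}:
$$
|K_t(x,y)|\les\frac1{t^2}\int_{t^{-1/2}}^\infty
\Big(\frac{\sqrt{w(x)w(y)}}{\log^2(2+1/k)}+(k\rho)^{1/2}+(k\rho)^{3/2}\Big)\frac{dk}{k^3}.
$$
The last two terms are integrated explicitly. For the first, splitting at $k=t^{-1/4}$ gives
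\[
\int_{t^{-1/2}}^\infty\frac{dk}{k^3\log^2(2+1/k)}\les\frac t{\log^2t}+t^{1/2}\les\frac t{\log^2t}.
\qedhere
\]
\end{proof}

On $[2,\infty)$ the function $r^{1/2}/\log^2r$ is comparable to an increasing function. Hence
$(\rho/\sqrt t)^{1/2}\les\log^2\rho/\log^2t$ when $\rho\le\sqrt t$. Since also
$\sqrt{w(x)w(y)}\le\log^2\rho$, Proposition~\ref{prop:near} proves Theorem~\ref{thm:kernel} in this
range.

\section{Proof of Theorem~\ref{thm:kernel} for $\rho>\sqrt t$}\label{sec:far}

In this range $\log^2\rho/\log^2t\ge\frac14$, so it suffices to prove the following.

\begin{prop}\label{prop:far}
If $t>2$, then $|K_t(x,y)|\les1/t$ for almost all $(x,y)$ with $\rho>\sqrt t$.
\end{prop}

We first show that $W=W(x,y)$ oscillates like $e^{i\lambda\rho}$.

\begin{lemma}\label{lem:B}
Let $B=\lambda W$ and $\widetilde B=(\partial_\lambda-i\rho)B$. For $\lambda\in\Omega$,
$$
|W|\les(k\rho)^{-1/2},\qquad |\widetilde B|\les(k\rho)^{-1/2}+\rho^{-\eps/2}.
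$$
\end{lemma}

\begin{proof}
By symmetry we may assume $|x|\ge|y|$, so that $\la x\ra\approx\rho$. Since $W=(a_x,f_y)$, the first
bound follows from \eqref{ax1} and \eqref{fm}. Let $b_x=Da_x-i\lambda(1+|x|)a_x$. With
$\zeta=\lambda|x-u|$,
$$
b_x(u)=v(u)\Big[\zeta(h'-ih)(\zeta)+i\lambda\big(|x-u|-1-|x|\big)h(\zeta)\Big].
$$
As $\big||x-u|-1-|x|\big|\les\la u\ra$, the bounds \eqref{h4}, \eqref{h1} and \eqref{int1} give
$$
\|b_x\|\les(k\rho)^{-1/2}+k^{1/2}\rho^{-\eps/2},\qquad \|b_y\|\les1+k^{1/2}.
$$
Moreover $\|DM\|\les1+k^{1/2}$ by \eqref{h3}, while $\|f_x\|\les(k\rho)^{-1/2}$ and
$\|f_y\|\les\min(1,k^{-1/2})$ by \eqref{fm}. Inserting these bounds in the identity
$$
\widetilde B=W+(b_x,f_y)+(f_x,b_y)-(f_x,(DM)f_y)
$$
proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:far}]
Formula \eqref{K} also holds for the free operator. By \eqref{free} and \eqref{W}, it remains to
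show that
$$
J=\frac1{t^2}\int_\Gamma e^{-itz}\,\partial_z^2W\,dz=O(1/t).
$$
Let $\gamma_0$ be the part of $\gamma$ where $|s|\le\rho^3$. For $k\gtrsim\rho^3$,
Proposition~\ref{prop:deriv} and \eqref{h3} give $|DW|+|D^2W|\les(k\rho)^{3/2}$. Hence
$\gamma\setminus\gamma_0$ contributes to $J$ at most a constant times
$$
t^{-2}\int_{\rho^3}^\infty(k\rho)^{3/2}k^{-3}\,dk\les t^{-2}.
$$
At the endpoints of $\gamma_0$ we have $|\partial_zW|\les k^{-1/2}\rho^{3/2}\les1$ and $|W|\les1$.
Integrating by parts twice in $z$, we get
\begin{equation}\label{J}
J=-2\int_{\gamma_0}e^{-it\lambda^2}B\,d\lambda+O(1/t).
\end{equation}

The phase $-t\lambda^2+\rho\lambda$ is stationary at $\lambda_0=\rho/(2t)$. Put
$$
\xi=\lambda-\lambda_0,\qquad \tau=|s-\lambda_0|+t^{-1/2},\qquad
\phi(\lambda)=\frac{i\xi}{2(1+t\xi^2)}.
$$
Since $\partial_\lambda(e^{-it\lambda^2}B)=e^{-it\lambda^2}(\widetilde B-2it\xi B)$, we have
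\begin{equation}\label{ibp}
e^{-it\lambda^2}B=\partial_\lambda\big(\phi\,e^{-it\lambda^2}B\big)
+e^{-it\lambda^2}\Big[\Big(\frac1{1+t\xi^2}-\phi'\Big)B-\phi\widetilde B\Big].
\end{equation}
On $\gamma$, \eqref{gamma} gives $|\xi|\le\tau$ and
$\Re(1+t\xi^2)\ge\frac12+t(s-\lambda_0)^2\gtrsim t\tau^2$. Therefore
$$
|\phi|\les\frac1{t\tau},\qquad \frac1{|1+t\xi^2|}+|\phi'|\les\frac1{t\tau^2}.
$$
At the endpoints of $\gamma_0$ we have $\tau\approx k$, so $|\phi B|\les|W|/t\les1/t$ there.
Integrate \eqref{ibp} over $\gamma_0$ and use \eqref{J} and Lemma~\ref{lem:B}:
$$
t|J|\les1+\int_{|s|\le\rho^3}\Big(\frac{k^{1/2}}{\rho^{1/2}\tau^2}
+\frac1{\rho^{1/2}k^{1/2}\tau}+\frac1{\rho^{\eps/2}\tau}\Big)\,ds.
$$
Now $k^{1/2}\le\lambda_0^{1/2}+\tau^{1/2}$ and $k^{-1/2}\tau^{-1}\le k^{-3/2}+\tau^{-3/2}$. Since
$\sqrt t<\rho$,
$$
\int_\R\frac{ds}{\tau^2}\les t^{1/2},\qquad
\int_\R\big(k^{-3/2}+\tau^{-3/2}\big)\,ds\les t^{1/4},\qquad
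\int_{|s|\le\rho^3}\frac{ds}\tau\les\log\rho.
$$
We conclude that
\[
t|J|\les1+\Big(\frac{\lambda_0t}\rho\Big)^{1/2}+\frac{t^{1/4}}{\rho^{1/2}}
+\frac{\log\rho}{\rho^{\eps/2}}\les1.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:kernel}, and with it that of Theorem~\ref{thm:main}.

\end{document}
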